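\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Identification in Stochastic Choice on Arbitrary Domains:\\ Polynomially Many Swaps Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caradonna and Turansick showed that, with finitely many alternatives, observational equivalence in the random utility model is generated by swaps between pairs of preferences. They asked what happens on continuous consumption spaces. We prove a swap theorem for an arbitrary set of alternatives, with indifference allowed. Two distributions with at most $m$ types each generate the same choice probabilities if and only if $O(m^{15})$ pairwise swaps turn one into the other. The bound depends on neither the alternatives nor the weights. The swaps must be allowed to act at many levels of a ranking at once, and they preserve continuity, monotonicity and convexity. For populations of $N$ agents, the worst-case number of swaps is $\Omega(N\log^2N)$ and $O(N^6\log N)$. With countably many types the theorem holds in the limit. With a continuum of types it fails.
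\end{abstract}

\section{Introduction}

Choice shares record how often each option is picked from each menu. They do not record how the same person chooses across menus, so different populations can produce the same data. An analyst who wants to use such data for welfare comparisons needs to know which populations these are.

For finitely many alternatives and strict preferences, \citet[Theorem 1]{CT} give a complete answer. If two people agree on which alternatives are the $k$ best, they can trade their rankings of the rest without changing any choice share. Any two observationally equivalent distributions are linked by finitely many of these \emph{Ryser swaps}. The proof works down a ranking one alternative at a time, and the authors leave continuous consumption spaces as an open question. The following example shows the first difficulty.

\begin{example}\label{ex}
Commuters travel by car ($a$) or by train ($b$), and each option comes with a transfer $y\in\mathbb R$. Thus $X=\{a,b\}\times\mathbb R$. A commuter of type $v$ has utility
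\[
u(a,y)=y,\qquad u(b,y)=y+v(y).
\]
Here $v$ belongs to the set $\mathcal V$ of functions for which $y\mapsto y+v(y)$ is an increasing bijection of $\mathbb R$. Choice from a finite menu comes down to comparing its best car option with its best train option. So the data reveal the distribution of $v(y)$ for each separate $y$, and nothing more.

Let $\mu$ be uniform on the two types $\pm\frac12\sin y$, and $\nu$ uniform on the two types $\pm\frac12|\sin y|$. These distributions generate the same data. A Ryser swap exchanges two functions to the left of a single point at which they meet, and no finite number of Ryser swaps leads from $\mu$ to $\nu$. One trade between two people does so, however: they exchange their types on all the intervals where $\sin y<0$.\hfill$\blacksquare$
\end{example}

We call trades of this second kind \emph{block swaps}. They are exactly the changes to two people's preferences that leave the data unaffected. It is much less clear that finitely many of them suffice in larger populations. With three or more people, a target preference may be pieced together from infinitely many parts of the original ones, and each swap changes which pairs of people can trade next.

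Our main result is that finitely many block swaps always suffice for finitely supported distributions. Their number is polynomial in the number of types, whatever the set of alternatives and whatever the weights. This contains the theorem of \citet{CT}, and the bound is new even when there are finitely many alternatives. We also determine how far the assumption of finite support can be relaxed. Countably supported distributions are linked by a convergent sequence of swaps. The identified set of a finitely supported distribution, among all distributions, is the closure of what swaps can reach from it. Both statements fail for a continuum of types.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:count} bounds the number of swaps in finite populations, and Section~\ref{sec:infinite} treats infinitely many types. Earlier work is discussed in Section~\ref{sec:lit}, and open questions in Section~\ref{sec:conc}. Proofs are in the appendix.

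\section{The Random Utility Model}\label{sec:model}

Let $X$ be any non-empty set. A {\bf preference} is a complete and transitive relation $\succsim$ on $X$. A {\bf menu} is a finite, non-empty $A\subseteq X$, and $c_\succsim(A)$ is the set of its $\succsim$-maximal elements. A {\bf distribution} is a probability measure on preferences, with the $\sigma$-algebra generated by the events $\{\succsim\,:x\succsim y\}$. It generates the data
\[
\rho_\mu(B,A)=\mu\{\succsim\,: c_\succsim(A)=B\},\qquad \varnothing\ne B\subseteq A.
\]
Without ties, these are the usual choice probabilities. We call $\mu$ and $\nu$ {\bf observationally equivalent}, written $\mu\approx\nu$, if $\rho_\mu=\rho_\nu$. The {\bf identified set} of $\mu$ consists of all distributions equivalent to it. We use $\approx$ for finite non-negative measures as well. Equivalent measures have the same total mass $|\mu|$.

Write $[\succsim]$ for the unit mass at $\succsim$. A measure is {\bf discrete} if it has the form $\sum_i p_i[\succsim_i]$, with countably many distinct preferences and weights $p_i>0$. These preferences are its {\bf types}. A {\bf population} of $N$ agents is a sum of $N$ unit masses, with repetition allowed.

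\section{Identification on Arbitrary Domains}\label{sec:main}

\subsection{Blocks and Swaps}

Given $\succsim_1$ and $\succsim_2$, let $\succsim^*$ be the transitive closure of their union. It is a preference, and we call its indifference classes the {\bf blocks} of the pair. If $x\succ^*y$, then $x\succ_1y$ and $x\succ_2y$. Thus all disagreement takes place within blocks.

Let $Y$ be any union of blocks. The {\bf $Y$-conjugates} $\succsim_1',\succsim_2'$ rank different blocks as $\succsim^*$ does. Within a block outside $Y$, they follow $\succsim_1$ and $\succsim_2$ respectively. Within a block inside $Y$, they follow $\succsim_2$ and $\succsim_1$ respectively.

\begin{proposition}\label{prop:pair}
We have $[\succsim_1]+[\succsim_2]\approx[\succsim_1']+[\succsim_2']$ if and only if $\succsim_1',\succsim_2'$ are the $Y$-conjugates of $\succsim_1,\succsim_2$ for some union of blocks $Y$.
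\end{proposition}

In this case the signed measure
\[
R=[\succsim_1']+[\succsim_2']-[\succsim_1]-[\succsim_2]
\]
is a {\bf block swap}. A {\bf weighted swap} replaces a measure $\mu\ge\varepsilon([\succsim_1]+[\succsim_2])$ by $\mu+\varepsilon R$, where $\varepsilon>0$. In particular, it takes distributions to distributions. Let $\mathcal R$ be the linear span of the block swaps.

A set $D\subseteq X$ is a {\bf cut} of $\succsim$ if $x\succ y$ whenever $x\notin D$ and $y\in D$. A common cut of two preferences is a union of their blocks. The {\bf Ryser swaps} are the block swaps in which $Y$ is a common cut. They do not suffice on infinite domains, even if arbitrary preferences and negative weights may be used along the way.

\begin{proposition}\label{prop:ryser}
In Example~\ref{ex}, $\mu-\nu$ is not in the span of the Ryser swaps.
\end{proposition}

\subsection{The Swap Theorem}

\begin{theorem}\label{thm:main}
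There is an absolute constant $C$ with the following property. Let $X$ be arbitrary, and let $\mu,\nu$ be discrete distributions with at most $m$ types each. The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ and $\nu$ are observationally equivalent;
\item[(ii)] $\mu-\nu\in\mathcal R$;
\item[(iii)] a sequence of at most $Cm^{15}$ weighted swaps leads from $\mu$ to $\nu$.
\end{itemize}
\end{theorem}

When $X$ is finite, every union of blocks is a symmetric difference of common cuts. Since conjugates have the same blocks as the original pair, a block swap is then a succession of Ryser swaps. Conjugates of strict preferences are strict, so Theorem~\ref{thm:main} contains Theorem 1 of \citet{CT}.

On a consumption space one usually wants every preference along the way to be well behaved. This is automatic. Call a set of preferences a {\bf contour class} if it is defined by imposing, separately for each $x\in X$, a condition on the pair of sets $\{y:y\succsim x\}$ and $\{y:x\succsim y\}$. Continuity, monotonicity, convexity, betweenness and the absence of ties each define a contour class, as does any combination of them. At each $x$, a conjugate has the same pair of contour sets as one of the two original preferences. This gives the following.

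\begin{corollary}\label{cor:class}
If the types of $\mu$ belong to a contour class, so do the types of every distribution in the sequence of Theorem~\ref{thm:main}(iii). Hence the theorem holds within every contour class, using only swaps within that class.
\end{corollary}

\section{The Number of Swaps}\label{sec:count}

Theorem~\ref{thm:main} is derived from a result on populations, in which each swap changes the preferences of two agents. Let $\kappa(N)$ be the least $k$ such that, on every $X$, any two equivalent populations of $N$ agents are linked by at most $k$ swaps of weight one. The definition leaves open the possibility that $\kappa(N)$ is infinite.

\begin{theorem}\label{thm:count}
There are absolute constants $c,C>0$ such that $\kappa(N)\le CN^6\log N$ for all $N\ge2$, and $\kappa(N)\ge cN\log^2N$ for all large $N$.
\end{theorem}

For the upper bound, we record the places at which pairs of agents can trade as a word of transpositions. The word may be arbitrarily long, but it uses at most $\binom N2$ different letters, and one block swap can act at any number of its positions. We rewrite the trades, in many parts of the word at once, so that they only exchange neighbors in a fixed order. A sorting network then undoes all of them together. The resulting bound does not depend on $|X|$, so it passes to infinite $X$ by compactness.

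The argument applies to paths in any finite directed acyclic graph (Theorem~\ref{thm:graph}). It therefore also covers the other models that \citet{CT} represent by paths. In dynamic discrete choice, for instance, it bounds the number of two-agent exchanges independently of the horizon.

\section{Beyond Finitely Many Types}\label{sec:infinite}

The {\bf orbit} of $\mu$ is the set of distributions reached from it by finitely many weighted swaps. We say $\nu$ is in the {\bf closure} of a set of distributions if, for each finite $F\subseteq X$, the distribution of rankings of $F$ under $\nu$ can be approximated arbitrarily well by members of the set.

\begin{theorem}\label{thm:infinite}\leavevmode
\begin{itemize}
\item[(i)] Two discrete distributions $\mu,\nu$ are observationally equivalent if and only if some sequence of weighted swaps, starting at $\mu$, converges to $\nu$ in total variation.
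\item[(ii)] If $\mu$ is finitely supported, its identified set is the closure of its orbit.
\item[(iii)] There are distinct, equivalent distributions $\mu,\nu$ on the class $\mathcal V$ of Example~\ref{ex} with the following properties. First, $\mu$ is carried by preferences no two of which admit a non-zero block swap. Second, there is a measurable $\psi:\mathcal V\to[0,1]$ such that $\int\psi\,dR=0$ for every block swap $R$ within $\mathcal V$, while $\int\psi\,d\mu=1$ and $\int\psi\,d\nu=0$.
\end{itemize}
\end{theorem}

Part (iii) shows that neither (i) nor (ii) extends to all distributions. The invariant $\psi$ shows more. One cannot approach $\nu$ from $\mu$ in total variation even by performing a continuum of swaps within $\mathcal V$ at each step, and even if intermediate measures may be negative.

Part (ii) gives a test for point identification against all competing distributions. A pair of preferences admits a non-zero block swap exactly when it disagrees within at least two of its blocks.

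\begin{corollary}\label{cor:unique}
A finitely supported distribution is the only distribution generating its data if and only if each pair of its types disagrees within at most one of that pair's blocks.
\end{corollary}

For example, consider quasilinear utilities $y+v(z)$ on $Z\times\mathbb R$. Any cut other than $\varnothing$ and $Z\times\mathbb R$ determines $v$ up to a constant, so two distinct quasilinear preferences have a single block. A finite mixture of them is therefore identified without assuming quasilinearity of its competitors. The distribution $\mu$ in part (iii) is a continuous mixture of quasilinear preferences, for which this conclusion fails.

\section{Related Literature}\label{sec:lit}

The closest work is \citet{CT}, whose swaps generalize an example of \citet{Fishburn}. For finite $X$, the same moves appear in algebraic statistics as a quadratic Markov basis for a ranking model \citep{Csiszar,SW}. These results concern a fixed finite set of alternatives and give no bound that is uniform in it. For strict preferences on a finite set, Corollary~\ref{cor:unique} is due to \citet{Turansick}. The representation of choice data by flows comes from \citet{Fiorini}, and the graph we use for weak orders from \citet{DS}. Set-valued stochastic choice was studied by \citet{BP}.

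On spaces of lotteries, \citet{Lin20,Lin26} obtains non-uniqueness for betweenness preferences by a swap at a single indifference curve. \citet{Lin20} also shows that a continuous mixture of expected utility preferences can be imitated by non-expected utility preferences. Our example in Theorem~\ref{thm:infinite}(iii) is modeled on this phenomenon, and adds the invariant $\psi$.

The two-position steps in our proof are the edges of the subexpression graphs of \citet{Shchigolev}, who proves connectivity for words in Coxeter generators. We need a bound on the number of parallel steps that is independent of the length of the word. Our induction is in the spirit of the factorization forests of \citet{Simon}. We also use sorting networks \citep{Knuth} and the scaling idea of \citet{EK}.

\section{Conclusion}\label{sec:conc}

Trades between two people account for every failure of identification among finitely supported distributions, on any set of alternatives, and polynomially many trades are enough. They account for every failure among discrete distributions in the limit, but not for every failure among continuous ones.

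We have not determined the order of growth of $\kappa(N)$. The bounds in Theorem~\ref{thm:count} are polynomially far apart, and we do not expect the exponents $6$ and $15$ to be optimal. We also do not know whether Theorem~\ref{thm:infinite}(ii) holds for every discrete $\mu$.

\begin{thebibliography}{99}\small
\bibitem[Ahuja et~al.(1993)]{AMO} Ahuja, R., T. Magnanti and J. Orlin (1993): \emph{Network Flows}. Prentice Hall.
\bibitem[Barber\`a and Pattanaik(1986)]{BP} Barber\`a, S. and P. Pattanaik (1986): ``Falmagne and the rationalizability of stochastic choices in terms of random orderings,'' \emph{Econometrica} 54.
\bibitem[Caradonna and Turansick(2026)]{CT} Caradonna, P. and C. Turansick (2026): ``Identification in stochastic choice,'' arXiv preprint, February 2026.
\bibitem[Csisz\'ar(2009)]{Csiszar} Csisz\'ar, V. (2009): ``Markov bases of conditional independence models for permutations,'' \emph{Kybernetika} 45.
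\bibitem[Davis-Stober et~al.(2018)]{DS} Davis-Stober, C., J.-P. Doignon, S. Fiorini, F. Glineur and M. Regenwetter (2018): ``Extended formulations for order polytopes through network flows,'' \emph{Journal of Mathematical Psychology} 87.
\bibitem[Edmonds and Karp(1972)]{EK} Edmonds, J. and R. Karp (1972): ``Theoretical improvements in algorithmic efficiency for network flow problems,'' \emph{Journal of the ACM} 19.
\bibitem[Fiorini(2004)]{Fiorini} Fiorini, S. (2004): ``A short proof of a theorem of Falmagne,'' \emph{Journal of Mathematical Psychology} 48.
\bibitem[Fishburn(1998)]{Fishburn} Fishburn, P. (1998): ``Stochastic utility,'' in \emph{Handbook of Utility Theory}, Vol.~1. Kluwer.
\bibitem[Knuth(1998)]{Knuth} Knuth, D. (1998): \emph{The Art of Computer Programming}, Vol.~3, 2nd ed., Section 5.3.4. Addison-Wesley.
\bibitem[Lin(2020)]{Lin20} Lin, Y.-H. (2020): ``Random non-expected utility: Non-uniqueness,'' arXiv:2009.04173.
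\bibitem[Lin(2026)]{Lin26} Lin, Y.-H. (2026): ``On the (non-)uniqueness of random non-expected utility,'' arXiv:2607.15790.
\bibitem[Shchigolev(2025)]{Shchigolev} Shchigolev, V. (2025): ``Cycles in subexpression graphs,'' arXiv:2506.11208.
\bibitem[Simon(1990)]{Simon} Simon, I. (1990): ``Factorization forests of finite height,'' \emph{Theoretical Computer Science} 72.
\bibitem[Sturmfels and Welker(2012)]{SW} Sturmfels, B. and V. Welker (2012): ``Commutative algebra of statistical ranking,'' \emph{Journal of Algebra} 361.
\bibitem[Turansick(2022)]{Turansick} Turansick, C. (2022): ``Identification in the random utility model,'' \emph{Journal of Economic Theory} 203.
\end{thebibliography}

\appendix
\section{Graphical Results and Proofs}

\subsection{Definitions \& Preliminaries}

A {\bf graph} is a finite directed acyclic multigraph with a source and a sink. A {\bf path} runs from the source to the sink. A measure on paths induces a {\bf flow}, which assigns to each edge the mass of the paths using it. An {\bf exchange} replaces two paths by two paths inducing the same flow. We use two standard facts \citep{AMO}. A non-negative integer flow of value $n$ is induced by $n$ paths. If integer capacities admit a flow of value at least $n\in\mathbb Z_+$, they admit an integer flow of value $n$.

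For finite, non-empty $F\subseteq X$, let $G_F$ have the subsets of $F$ as nodes, an edge $U\to V$ whenever $V\subsetneq U$, source $F$ and sink $\varnothing$. Preferences on $F$ correspond bijectively to paths: delete the indifference classes one at a time, from best to worst. The nodes of the path are the cuts of the preference. Let $f^F_\mu$ be the flow induced by restricting the preferences drawn from $\mu$ to $F$.

\begin{lemma}\label{lem:flow}
The data of $\mu$ and $\nu$ agree on all menus in $F$ if and only if $f^F_\mu=f^F_\nu$.
\end{lemma}

\begin{proof}
For disjoint $B,D\subseteq F$ with $B\ne\varnothing$,
\[
\rho_\mu(B,B\cup D)=\sum f^F_\mu(B'\cup D'\to D'),
\]
where the sum is over disjoint $B',D'\subseteq F$ with $B'\supseteq B$ and $D'\supseteq D$. This linear system is triangular with unit diagonal, hence invertible.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
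Fix $n$ and a finite, non-empty $F_0\subseteq X$. For each finite $F\supseteq F_0$, let $E_F$ be a non-empty set of $n$-tuples of preferences on $F$. Suppose restriction maps $E_{F'}$ into $E_F$ whenever $F\subseteq F'$. Then some $n$-tuple of preferences on $X$ restricts to a member of every $E_F$.
\end{lemma}

\begin{proof}
Preferences form a closed subset of the compact space $\{0,1\}^{X\times X}$. Any preference on $F$ extends to $X$. So the tuples restricting to a member of $E_F$ form a non-empty closed set, and these sets have the finite intersection property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
A pair and its conjugates all choose from the highest block that meets the menu. On that block the two pairs coincide up to order, so they are equivalent.

Conversely, suppose the pairs are equivalent. Binary menus show that $\succsim_1'$ and $\succsim_2'$ rank different blocks as $\succsim^*$ does. Fix a block $B$. Any finite subset of $B$ lies on a closed chain of comparisons from $\succsim_1\cup\succsim_2$, whose terms form a finite set $F\subseteq B$. The restrictions of $\succsim_1,\succsim_2$ to $F$ have no common cut except $\varnothing$ and $F$. Their paths therefore share no internal node, and their union contains no other path. By Lemma~\ref{lem:flow}, $(\succsim_1',\succsim_2')$ coincides on $F$ with $(\succsim_1,\succsim_2)$ or with $(\succsim_2,\succsim_1)$. One of these two alternatives holds on all of $B$, since otherwise a finite subset would witness the failure of both. Let $Y$ be the union of the blocks on which the second holds.
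\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ryser}]
Let $\succsim_0$ be the type $\frac12\sin y$. Set $\phi(\succsim)=1$ if $\succsim$ and $\succsim_0$ coincide on some non-empty common cut $D'$, and $\phi(\succsim)=0$ otherwise. Let $D$ be any non-empty cut of $\succsim$. The cuts of $\succsim$ are nested, so if $D'$ is such a witness, so is $D\cap D'$. Hence $\phi(\succsim)$ depends only on the restriction of $\succsim$ to $D$, and $\int\phi\,dR=0$ for every Ryser swap $R$. A non-empty cut of $\succsim_0$ contains all options with sufficiently negative transfers, so $\phi$ vanishes on the other three types of the example. Thus $\int\phi\,d(\mu-\nu)=\frac12$.
\end{proof}

\subsection{Words of Transpositions}

Fix $N\ge2$ and put $b=\binom N2$. A {\bf word} is a sequence $r_1,\dots,r_L$ of transpositions of $\{1,\dots,N\}$, called letters. A {\bf configuration} declares each position active or inactive. We picture $N$ agents, with agent $i$ starting on track $i$. The word is read from left to right, and at an active position $t$ the agents on the two tracks of $r_t$ trade tracks.

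Let $\pi_t$ be the ordered product of the active letters up to position $t$, so that $\pi_t(a)$ is the agent then on track $a$. The {\bf label} of position $t$ is $\pi_{t-1}r_t\pi_{t-1}^{-1}$, the transposition of the two agents who meet there.

A {\bf move} toggles any set of positions with a common label $\tau$. By induction on $t$, it replaces $\pi_t$ by $\tau^{n_t}\pi_t$, where $n_t$ counts the toggled positions up to $t$. So it affects only the two agents of $\tau$.

A {\bf step} is a move toggling exactly two positions $t<t'$. These have the same label if and only if
\begin{equation}\label{eq:step}
r_t=w\,r_{t'}\,w^{-1},
\end{equation}
where $w$ is the product of the active letters strictly between them. This condition depends only on the interval $[t,t']$. A step leaves the product over that interval unchanged, and hence also all labels outside it.

A {\bf round} is a family of steps on pairwise disjoint intervals. By grouping its steps according to their labels, \emph{a round can be carried out in at most $b$ moves}. Procedures on disjoint intervals of a word can be run in the same rounds.

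Write $\bar u$ for the reversal of a word $u$. If an interval with no active positions contains $u\bar u$ as a subsequence, then by \eqref{eq:step} we can activate that subsequence in $|u|$ rounds, working outward from the innermost pair. We call this {\bf nesting}. Like every sequence of steps, it can be reversed.

\begin{lemma}[Thinning]\label{lem:thin}
A configuration with at most $2^jb$ active positions can be reduced to one with at most $b$ in $jb$ rounds. Consequently, any product of letters from a set $G$ is a product of at most $b$ letters from $G$.
\end{lemma}

\begin{proof}
For $j\ge1$, divide the word into at most $2^{j-1}$ intervals with at most $2b$ active positions each. While an interval has more than $b$ active positions, two share a label, and a step deactivates both. After $b$ rounds at most $2^{j-1}b$ remain in total. Now repeat. The second claim follows because steps preserve the product of the active letters.
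\end{proof}

A {\bf brick} is a palindrome $ue\bar u$, of odd length less than $2N$, whose product is an adjacent transposition $(a\;\,a{+}1)$. The letter $e$ is its center, and $u,\bar u$ are its wings.

\begin{lemma}[Sorting]\label{lem:sort}
Suppose the active letters form a concatenation of bricks, and their product is the identity. Then all positions can be made inactive in $b+N$ rounds.
\end{lemma}

\begin{proof}
At first we toggle only centers. Each brick then acts as its adjacent transposition if its center is active, and as the identity otherwise. The label of an active center is the pair of agents that the brick exchanges.

Let $h_i(s)$ be the track of agent $i$ after $s$ bricks. It equals $i$ at the start and at the end. Fix $i<j$. Since bricks exchange adjacent tracks, $h_i-h_j$ changes sign only at bricks whose center is active with label $(i\;j)$. There is an even number of sign changes. Toggle the corresponding centers in consecutive pairs. This is one round, and it exchanges the tracks of $i$ and $j$ at exactly those $s$ where $h_i(s)>h_j(s)$. So it replaces $(h_i,h_j)$ by $(\min\{h_i,h_j\},\max\{h_i,h_j\})$ at every $s$.

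Bubble sort is a fixed sequence of $b$ such operations that sorts every vector of length $N$. After these $b$ rounds, $h_i(s)=i$ for all $i$ and $s$, so all centers are inactive. Reverse nesting removes the wings of all bricks in at most $N$ further rounds.
\end{proof}

\begin{lemma}\label{lem:word}
There is an absolute constant $C_0$ such that, if a word uses at most $g$ distinct letters, every configuration can be reduced to one with at most $b$ active positions in $C_0\,gN^2\log N$ rounds.
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. Let $G$ be the set of letters used, viewed as the edges of an undirected graph on the tracks. Renumber the tracks so that its connected components are intervals. This does not affect \eqref{eq:step}.

If $e_1,\dots,e_d$ are the edges of a simple path, the palindrome $e_1\cdots e_d\cdots e_1$ multiplies to the transposition of its endpoints. So for each adjacent transposition within a component we can fix a brick over $G$ with that product. By the same identity, each $r\in G$ is the product of an odd palindrome of fewer than $2N$ such adjacent transpositions. Substituting the bricks gives a word $\hat r$ over $G$. It is an odd palindrome of length less than $4N^2$, it is a concatenation of bricks, and its product is $r$.

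\medskip\noindent\emph{1. Periods.} From left to right, cut the word into shortest intervals containing every letter of $G$, called periods. A remainder missing some letter may be left at the end. Any word of length $\ell$ over $G$ is a subsequence of any $\ell$ consecutive periods. A period with its last position removed misses a letter. Apply the induction hypothesis to all these shortened periods and to the remainder, in parallel. Each period, and the remainder, now has at most $b+1$ active positions. It suffices to finish in $O(N^2\log N)$ more rounds.

\medskip\noindent\emph{2. Buffers.} Put $K=2b+12bN^2$ and $W=(b+1)K$. Group the periods into windows of $W$ consecutive periods, leaving a tail made of fewer than $W$ periods and the remainder. Each window, and the tail, has at most $(b+1)W$ active positions. By Lemma~\ref{lem:thin}, in $O(b\log N)$ rounds we reduce each of these numbers to at most $b$. If there is no window, we are done.

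Otherwise, each window contains $K$ consecutive periods with no active position. Fix one such run in each window and call it a buffer. The buffers divide the rest of the word into gaps, each with at most $2b$ active positions.

\medskip\noindent\emph{3. Correcting the product.} By Lemma~\ref{lem:thin}, some word $w$ over $G$ of length at most $b$ has product inverse to that of the active letters preceding the last buffer. By nesting, activate $w$ in the first $b$ periods of that buffer and $\bar w$ in its last $b$ periods. This takes at most $b$ rounds. Reassign these $2b$ periods to the neighboring gaps. Now every gap has at most $3b$ active positions, every buffer has at least $12bN^2$ periods, and the active letters preceding the last buffer multiply to the identity.

\medskip\noindent\emph{4. Conversion to bricks.} Do the following for all buffers in parallel. Let $t_1<\dots<t_h$ be the active positions of the preceding gap, so $h\le3b$. Choose subsequences $\hat r_{t_1},\dots,\hat r_{t_h}$ in successive disjoint intervals of the buffer, and write $\hat r_{t_i}=u_ie_i\bar u_i$. Activate all the $u_i\bar u_i$ by nesting, in at most $2N^2$ rounds.

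Then, for $i=h,h-1,\dots,1$, toggle $t_i$ and the position of $e_i$. At that moment the active letters between them are $u_1\bar u_1\cdots u_{i-1}\bar u_{i-1}u_i$. Since $u_ie_i\bar u_i$ has product $r_{t_i}$, condition \eqref{eq:step} holds. After at most $3b$ rounds the gap is inactive, and the active letters of the buffer are $\hat r_{t_1}\cdots\hat r_{t_h}$.

\medskip\noindent\emph{5. Sorting.} Up to the end of the last buffer, the active letters now form a concatenation of bricks with product the identity. Lemma~\ref{lem:sort} deactivates them in $b+N$ rounds. At most $3b$ active positions remain, all in the final gap. Lemma~\ref{lem:thin} reduces these to at most $b$ in $2b$ rounds.
\end{proof}

\subsection{Exchanges of Paths}

\begin{theorem}\label{thm:graph}
In any graph, two lists of $N\ge2$ paths that induce the same flow are linked by $O(N^6\log N)$ exchanges. The implied constant is absolute.
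\end{theorem}

\begin{proof}
Let the lists be $P_1,\dots,P_N$ and $Q_1,\dots,Q_N$. For each edge $e$, choose a bijection from $\{i:e\in P_i\}$ to $\{a:e\in Q_a\}$. If it sends $i$ to $a$, say that $P_i$ uses $e$ on track $a$. Let $P_i$ enter the source on track $i$.

For a node $n$ other than the sink, let $J_n$ be the set of $a$ for which $Q_a$ passes through $n$. The paths $P_i$ through $n$ enter on the tracks of $J_n$, one on each, and leave in the same way. They thus define a permutation of $J_n$, which we carry out by a sequence of transpositions within $J_n$. Concatenate these sequences, taking the nodes in a topological order, to obtain a word.

Any configuration of this word defines $N$ paths. Once the letters for $n$ have been read, the agent on each track $a\in J_n$ takes the edge of $Q_a$ leaving $n$. No letter involves track $a$ again until the head of that edge is processed, so each agent does follow a path. Each edge of each $Q_a$ is taken once, so the flow is always the same. The configuration with no active position gives $Q_1,\dots,Q_N$, and the one with all positions active gives $P_1,\dots,P_N$. A move affects only two agents, so it is an exchange.

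Start with all positions active and apply Lemma~\ref{lem:word} with $g=b$. This uses $O(N^4\log N)$ rounds, hence $O(N^6\log N)$ moves. Deactivate each of the at most $b$ remaining active positions by one more move.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:count}}

\begin{proof}[Upper bound]
Let $k$ be the bound in Theorem~\ref{thm:graph}, and list the agents of two equivalent populations. For finite $F$, let $E_F$ consist of the arrays with $k+1$ rows of $N$ preferences on $F$ such that:
\begin{itemize}
\item the first and last rows are the restrictions of the two lists;
\item consecutive rows are equivalent and differ in at most two entries.
\end{itemize}
By Lemma~\ref{lem:flow} and Theorem~\ref{thm:graph}, $E_F\neq\varnothing$, since rows may be repeated. Both conditions survive restriction, so Lemma~\ref{lem:compact} gives an array on $X$. It satisfies the same conditions, because any violation would be witnessed on a finite set. By Proposition~\ref{prop:pair}, consecutive rows differ by a block swap.
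\end{proof}

\begin{proof}[Lower bound]
Let $N$ be large and even, and put $J=\lfloor\frac14\log_2N\rfloor$. Choose a sequence $M_1,\dots,M_L$ of perfect matchings of the tracks $\{1,\dots,N\}$ in which every $J$-tuple of perfect matchings occurs consecutively.

Form a graph with disjoint layers $Z_0,\dots,Z_{2L}$. Each even layer has one node for each track. Layer $2t-1$ has one node for each pair in $M_t$, with edges from its two tracks in layer $2t-2$ and to its two tracks in layer $2t$. Join a source to $Z_0$, and $Z_{2L}$ to a sink. Let $X=\bigcup_jZ_j$. The map sending $z\in Z_j$ to $(Z_j\setminus\{z\})\cup Z_{j+1}\cup\dots\cup Z_{2L}$, the source to $X$ and the sink to $\varnothing$ embeds this graph in $G_X$.

Consider the population in which every agent keeps her track, and the population in which the two agents trade tracks at every node of every odd layer. Both use each edge once, so they are equivalent. Suppose $k$ swaps lead from the first to the second. By Lemma~\ref{lem:flow}, all intermediate populations use exactly these edges, once each. The two agents of a swap occupy the same pair of tracks in layer $2t$ before and after it. Let $H_t$ be the set of these pairs over all the swaps, so $|H_t|\le k$. We make three observations.
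\begin{itemize}
\item[(a)] As $t$ varies, $H_t$ takes at most $2^k$ values. Indeed, in every even layer the assignment of agents to tracks starts as the identity, and each swap either preserves it or transposes its two agents.
\item[(b)] $M_{t+1}\subseteq H_t$. The routing at each node of layer $2t+1$ must change at some swap, and that swap must involve both agents passing through the node.
\item[(c)] Every pair in $H_{t+1}$ comes from a pair in $H_t$ by replacing none, one or both of its tracks with their partners in $M_{t+1}$.
\end{itemize}
By (b) and (c), $H_t$ and $M_{t+1},\dots,M_{t+i}$ determine a set of at most $4^ik$ pairs containing $M_{t+i+1}$. By (a), the number of $J$-tuples occurring consecutively is therefore at most
\[
2^k\prod_{i=0}^{J-1}\frac{(4^ik)^{N/2}}{(N/2)!}.
\]
There are $N!/(2^{N/2}(N/2)!)\ge(N^2/16)^{N/2}/(N/2)!$ perfect matchings, and every $J$-tuple occurs. Comparing the two counts gives
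\[
k\ge\frac{JN}{2}\log_2\frac{N^2}{2^{J+3}k}.
\]
So either $k>N^{3/2}$ or $k\ge\frac{JN}2(\frac14\log_2N-3)$. In both cases $k=\Omega(N\log^2N)$. For an odd number of agents, add a track that meets no other. Its agent takes part in no non-zero swap.
\end{proof}

\subsection{From Populations to Distributions}

We write $f_\beta\le f_\alpha$ if $f^F_\beta\le f^F_\alpha$ for every finite $F$. Note that $\kappa(0)=\kappa(1)=0$.

\begin{lemma}\label{lem:complete}
If $\alpha,\beta$ are populations with $f_\beta\le f_\alpha$, then $\beta+\gamma\approx\alpha$ for some population $\gamma$.
\end{lemma}

\begin{proof}
For each finite $F$, $f^F_\alpha-f^F_\beta$ is a non-negative integer flow of value $|\alpha|-|\beta|$. Decomposing it gives that many preferences on $F$ which complete $\beta$ to a population equivalent to $\alpha$ on $F$. This property survives restriction, so Lemma~\ref{lem:compact} applies.
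\end{proof}

Let $\mu\approx\nu$ be finite discrete measures, and let $\delta$ range over integer powers of two. Obtain $\mu_\delta$ by rounding each weight of $\mu$ down to a multiple of $\delta$, and put $\eta_\delta=|\mu|-|\mu_\delta|$. Obtain $\nu_\delta$ by replacing each weight $q$ of $\nu$ with $\max\{q-\eta_\delta,0\}$, rounded down to a multiple of $\delta$. Both measures are finitely supported, and both increase when $\delta$ is halved. If an edge $e$ carries positive flow under $\nu_\delta$, then some type using $e$ has lost at least $\eta_\delta$ of its weight. Hence $f^F_{\nu_\delta}(e)\le f^F_\nu(e)-\eta_\delta\le f^F_{\mu_\delta}(e)$, and so
\begin{equation}\label{eq:dom}
f_{\nu_\delta}\le f_{\mu_\delta}.
\end{equation}

\begin{lemma}[Scaling]\label{lem:scale}
Let $\Delta$ be a power of two exceeding all weights of $\mu$ and $\nu$. There is a sequence of weighted swaps starting at $\mu$, divided into stages $\delta=\Delta/2,\Delta/4,\dots$, such that:
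\begin{itemize}
\item[(a)] stage $\delta$ ends at $(\mu-\mu_\delta)+\nu_\delta+\lambda_\delta$, where $\lambda_\delta/\delta$ is a population;
\item[(b)] every measure in stage $\delta$ is at least $\nu_{2\delta}$;
\item[(c)] stage $\delta$ uses at most $\kappa(N)$ swaps, for some $N\le(|\nu|-|\nu_{2\delta}|)/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The measure $\mu$ has the form in (a) with $\delta=\Delta$ and $\lambda_\Delta=0$. By induction, stage $\delta$ starts at
\[
(\mu-\mu_\delta)+\nu_{2\delta}+\alpha,\qquad\text{where }\alpha=\mu_\delta-\mu_{2\delta}+\lambda_{2\delta}.
\]
This is equivalent to $\mu$, so $\nu_{2\delta}+\alpha\approx\mu_\delta$. Put $\beta=\nu_\delta-\nu_{2\delta}$. Then $\alpha/\delta$ and $\beta/\delta$ are populations, $|\alpha|\le|\nu|-|\nu_{2\delta}|$, and $f_\beta\le f_\alpha$ by \eqref{eq:dom}. Lemma~\ref{lem:complete} gives a population $\lambda_\delta/\delta$ with $\beta+\lambda_\delta\approx\alpha$. At most $\kappa(|\alpha|/\delta)$ swaps of weight $\delta$ turn $\alpha$ into $\beta+\lambda_\delta$, leaving the rest of the measure in place.
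\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:pair}. Assume (i). If $m=1$ then $\mu=\nu$, so let $m\ge2$.

Hold the two lists of types fixed. The non-negative weight vectors that make them equivalent form a cone in a space of dimension at most $2m$. It is cut out of the non-negative orthant by homogeneous equations with coefficients in $\{0,\pm1\}$, of which only finitely many are distinct. By Carath\'eodory's theorem, the given weight vector is a sum of at most $2m$ vectors on extreme rays. By Cramer's rule, each extreme ray is spanned by an integer vector with entries at most $(2m)!$. We can transform these summands one after another, and rescaling a summand only rescales the weights of its swaps. It therefore suffices to treat equivalent measures $\mu,\nu$ with integer weights at most $(2m)!$, at the cost of a factor $2m$.

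Apply Lemma~\ref{lem:scale} and stop after stage $\delta=1$. This takes $O(m\log m)$ stages. Since $\mu_1=\mu$, we have $\eta_1=0$ and $\nu_1=\nu$. Comparing masses gives $\lambda_1=0$, so the sequence ends at $\nu$. At each stage $\eta_{2\delta}\le2\delta m$, and hence
\[
|\nu|-|\nu_{2\delta}|\le m(\eta_{2\delta}+2\delta)\le2\delta m(m+1).
\]
By Theorem~\ref{thm:count}, each stage uses $O(m^{12}\log m)$ swaps. The total over all summands is $O(m^{14}\log^2m)$, which is $O(m^{15})$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:infinite}}

\begin{proof}
(i) Swaps and limits in total variation preserve the data. Conversely, let $\mu\approx\nu$ and run all stages of Lemma~\ref{lem:scale}, each of which is finite by Theorem~\ref{thm:count}. By dominated convergence, $\eta_\delta\to0$ and $|\nu_\delta|\to1$ as $\delta\to0$. Both $\nu$ and the distributions in stage $\delta$ are at least $\nu_{2\delta}$, so the sequence converges to $\nu$.

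\medskip\noindent(ii) The identified set is closed and contains the orbit. Conversely, let $\nu\approx\mu$, where $\mu$ has $m$ types and smallest weight $p$. Fix a finite, non-empty $F$ and $\varepsilon\in(0,1)$. Let $s$ be the number of preferences on $F$, and choose an integer $M\ge(m+s)/(\varepsilon p)$. Let $\alpha$ be the population obtained by rounding the weights of $M\mu$ down to integers. For each preference $\sigma$ on $F$, let $\nu^\sigma$ be the part of $\nu$ that ranks $F$ according to $\sigma$, and put $n_\sigma=\lfloor(1-\varepsilon)M|\nu^\sigma|\rfloor$.

Take a finite $F'\supseteq F$. The capacities $\lceil(1-\varepsilon)Mf^{F'}_{\nu^\sigma}\rceil$ accommodate $n_\sigma$ paths. Each of these paths ranks $F$ according to $\sigma$. Indeed, the edge at which it deletes $x\in F$ determines all comparisons with $x$, and this edge carries positive flow under $\nu^\sigma$. The sum of these capacities over $\sigma$ vanishes on edges where $f^{F'}_\mu=0$. On other edges $f^{F'}_\mu\ge p$, so the sum is at most
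\[
(1-\varepsilon)Mf^{F'}_\mu+s\ \le\ Mf^{F'}_\mu-m\ \le\ f^{F'}_\alpha .
\]
Decomposing the unused flow gives a population on $F'$ that is equivalent to $\alpha$ there and has, for each $\sigma$, at least $n_\sigma$ agents ranking $F$ according to $\sigma$. By Lemma~\ref{lem:compact}, such a population $\alpha'$ exists on $X$. By Theorem~\ref{thm:count}, $\mu+(\alpha'-\alpha)/M$ is in the orbit of $\mu$. It gives each $\sigma$ probability at least $(1-\varepsilon)|\nu^\sigma|-1/M$. On $F$, its total variation distance from $\nu$ is therefore at most $\varepsilon+s/M\le2\varepsilon$.

\medskip\noindent(iii) Let $\theta$ be uniform on $[0,2\pi]$. Let $\mu$ be the law of the constant type $v\equiv\frac12\sin\theta$, and $\nu$ the law of the type $v(y)=\frac12\sin(\theta+y)$. For each $y$, the law of $v(y)$ is the same under both, so $\mu\approx\nu$. They are distinct because the laws of $(v(0),v(\pi))$ differ. Constant types are quasilinear, so two distinct ones have a single block and admit no non-zero swap.

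Let $\psi(v)$ be the Lebesgue measure of the set of $y\in[0,1]$ at which $v$ has derivative zero. Members of $\mathcal V$ are continuous, so $(v,y)\mapsto v(y)$ is jointly measurable and derivatives can be computed along rational increments. Thus $\psi$ is measurable by Fubini's theorem. Clearly $\int\psi\,d\mu=1$ and $\int\psi\,d\nu=0$.

Suppose a block swap takes $v_1,v_2\in\mathcal V$ to $v_3,v_4\in\mathcal V$. The pairs are equivalent, so the multisets $\{v_1(y),v_2(y)\}$ and $\{v_3(y),v_4(y)\}$ agree for every $y$. Each $y+v_i(y)$ is monotone, so all four functions are differentiable at almost every $y$. At such a point, choose $y_n\downarrow y$ along which the two multisets are matched in the same way. By continuity the same matching holds at $y$, and so it also matches the derivatives at $y$. Integrating gives $\psi(v_1)+\psi(v_2)=\psi(v_3)+\psi(v_4)$.
\end{proof}

\end{document}
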